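\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{corollary}[thm]{Corollary}
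\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Loose automorphic lifts of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Galois number fields ramified only at $p$ are cut out by the $p$-adic Galois representations of automorphic forms of level one. We show that Siegel cusp forms of level one cut out those which are metabelian, those of odd degree, and those which are $p$-extensions of solvable CM fields. In particular they cut out the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$, for every prime $p$. The corresponding torsion Galois modules are therefore quotients of lattices in semisimple representations which are crystalline at $p$ and unramified elsewhere. We prove the same for the irreducible mod $p$ representations attached to torsion classes for $\GL_n/\Q$ of $p$-power level.
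\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
Given a torsion Galois representation, one would like to lift it to a geometric representation whose local behaviour is chosen in advance. Gee \cite{Gee} puts forward the principle that this is possible unless there is an evident reason why not, and uses the method of Khare and Wintenberger to verify it for many odd, polarizable representations with large image. For later results of this kind see \cite{BLGGT} and \cite{EGPZ}. Reducible representations, and representations modulo $p^k$, can often be lifted at the price of new ramification (\cite{FKP}, \cite{NP}). In general, however, there need be no geometric lift of the same rank at all (\cite{Cal}).

It is then natural to let the rank grow. Following Gao and Liu \cite{GL}, who settle the local problem, a \emph{loose lift} of a finite $\Z_p[G_\Q]$-module $M$ is a lattice in a $p$-adic representation together with an equivariant surjection onto $M$. With no local conditions the group ring of a finite Galois group will do. We impose the strongest conditions possible: \emph{if $M$ is unramified outside $p$, does it have a loose lift which is crystalline at $p$ and unramified elsewhere?} Equivalently, is every number field ramified only at $p$ cut out by $p$-adic representations with good reduction everywhere? For abelian fields this is the Kronecker--Weber theorem. By Minkowski's theorem such representations have connected algebraic monodromy groups, so a field can only be seen through the integral structure. We prove the following (Theorem \ref{main} and Corollary \ref{loose}, where further ramification is also allowed).

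\begin{thm*}
Let $p$ be any prime, and let $L/\Q$ be a finite solvable Galois extension unramified outside $p$. Let $C\subset\Gal(L/\Q)$ be generated by the products of two complex conjugations, and suppose that $C$ has an abelian normal subgroup of $p$-power index. Then $L$ lies in the field cut out by the $p$-adic Galois representations of finitely many Siegel cuspidal eigenforms of level one. Every finite $\Z_p[\Gal(L/\Q)]$-module has a semisimple loose lift which is crystalline at $p$ and unramified elsewhere.
\end{thm*}

The hypotheses on the Galois group hold if it is metabelian or has odd order, or if $L$ is a $p$-extension of a solvable CM field. Thus the theorem applies to the maximal pro-$p$ extension $\Omega$ of $\Q(\mu_p)$ unramified outside $p$, and in particular to the whole $p$-class field tower of $\Q(\mu_p)$.

The model for such a statement is Ribet's construction \cite{Rib} of unramified extensions of $\Q(\mu_p)$ from cusp forms, which concerns the odd part of the first layer of that tower. For odd regular $p$, the field $\Omega$ is cut out by mixed Tate motives over $\Z$, by the work of Sharifi \cite{Sha} and Brown \cite{Bro} on a question of Ihara. Our representations are instead semisimple and automorphic, and $p$ is arbitrary. In the opposite direction, Chenevier and Clozel \cite{CC} use automorphic forms to construct new fields with restricted ramification.

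In section \ref{prelim} we translate the problem into a statement about the convergence of Hecke operators. In section \ref{igusa} we show that Siegel forms with level at $p$ cut out nothing more than those of level prime to $p$. This is a density argument on the Igusa tower, of the kind found in the work of Serre \cite{Ser} and Hida \cite{Hid}.

In section \ref{torsion} we pass from Siegel forms to torsion classes for $\GL_n$. We follow Scholze \cite{Sch} closely, but his construction uses an auxiliary level structure away from $p$, which we have to avoid. As a consequence, the irreducible representations attached to torsion classes of $p$-power level also have loose lifts with good reduction everywhere. These need not be solvable or self-dual.

The fields in the theorem are usually far from being CM, and Shimura varieties do not reach them directly. In section \ref{smith} we reach them by Smith theory, which was applied to Hecke operators by Ash \cite{Ash} and by Treumann and Venkatesh \cite{TV}. The proof is completed in section \ref{end}.

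We have not been able to answer the question above in general, even for all solvable fields. What is missing is a form of automorphic induction for torsion classes along extensions which are neither CM nor given by $p$th roots.

\subsection{Notation}
We fix a prime $p$, an isomorphism $\Qpbar\cong\C$, and a finite set of primes $S$ containing $p$. The case of most interest is $S=\{p\}$. Let $s$ be the product of the primes in $S$. All number fields are subfields of the maximal extension $\Q_S$ of $\Q$ unramified outside $S$ and $\infty$. We write $G_{K,S}=\Gal(\Q_S/K)$ and $G_S=G_{\Q,S}$. Frobenius elements are geometric, and $\epsilon$ is the $p$-adic cyclotomic character.

For a finite place $v$ with uniformiser $\varpi_v$, let $T_v$ and $T_v^*$ be the Hecke operators on $\GL_n$ given by $\diag(\varpi_v,1,\dots,1)$ and by its inverse. Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$ over a totally real or CM field $K$, unramified outside $S$. We write $\rho_\pi$ for the semisimple representation of $G_{K,S}$ for which $\tr\rho_\pi(\Frob_v)$ is the eigenvalue of $T_v$ (\cite{HLTT}, \cite{Sch}).

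\section{Siegel forms and Hecke operators}\label{prelim}
\subsection{}
Let $F$ be totally real. By an \emph{eigenform over $F$} we mean a non-zero holomorphic cusp form $f$ on $\Sp_{2n}(\A_F)$, for some $n\geq1$ and possibly vector-valued, such that
\begin{itemize}
\item its weight $k_1\geq\dots\geq k_n$ at each infinite place satisfies $k_n>n$;
\item it is fixed by a principal congruence subgroup of level dividing a power of $s$;
\item it is an eigenvector for the spherical Hecke algebras outside $S$.
\end{itemize}
For $v$ outside $S$, let $t_v$ be the element of the spherical Hecke algebra over $\Z_p$ whose Satake transform is the character of the standard representation of $\mathrm{SO}_{2n+1}$.

\begin{prop}\label{arthur}
Let $f$ be an eigenform over $F$. There are regular algebraic, essentially self-dual, cuspidal representations $\pi_1,\dots,\pi_r$ of general linear groups over $F$, unramified away from the level of $f$, such that $\rho_f:=\bigoplus_j\rho_{\pi_j}$ satisfies $t_vf=\tr\rho_f(\Frob_v)f$ for all $v$ outside $S$. If the level is prime to $p$, then $\rho_f$ is crystalline above $p$.
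\end{prop}
\begin{proof}
The $\pi_j$ are twists of the cuspidal constituents of the Arthur parameter of $f$; see \cite{Art} and \cite[\S5.1]{Sch}. The results of \cite{Art} are unconditional by \cite{AGIKMS} and \cite{HD}. For the last assertion see \cite{CH}.
\end{proof}

\begin{defn}
Let $N\subset G_S$ be the intersection of the kernels of the $\rho_f$, where $f$ runs over the eigenforms over $\Q$ of level prime to $p$.
\end{defn}

If $S=\{p\}$ these are the eigenforms of level one. The group $N$ is closed and normal, and our aim is to show that it is small. Note that $N\subset\ker\epsilon$. Indeed, if $f$ is the Saito--Kurokawa lift of weight $10$ and level one, then $\rho_f$ has the form $1\oplus r\oplus(r\otimes\epsilon)$.

\begin{lemma}\label{mahler}
Let $H$ be a closed subgroup of $\GL_d(\Z_p)$. Every finite continuous $\Z_p[H]$-module $M$ is a quotient of an $H$-stable lattice in a polynomial representation of $\GL_d$ over $\Q_p$.
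\end{lemma}
\begin{proof}
Embed $M$ in $C(H,\Z/p^k)^{\oplus a}$, where $H$ acts on continuous functions by right translation. Let $W_e$ be the lattice of polynomials of degree at most $e$ on $M_d(\Q_p)$ which take integral values on $M_d(\Z_p)$. A locally constant function on $H$ extends to one on $M_d(\Z_p)$. By Mahler's theorem, the image of $W_e^{\oplus a}\to C(H,\Z/p^k)^{\oplus a}$ therefore contains $M$ for large $e$. The inverse image of $M$ is the required lattice.
\end{proof}

\subsection{}
Let $g\in N$, and let $h\in G_S$ be such that $\epsilon(h)$ has infinite order. By the Chebotarev density theorem there are primes $\ell_i,\ell_i'\notin S$, tending to infinity, with Frobenius elements such that
\[
\Frob_{\ell_i}\to h,\qquad \Frob_{\ell'_i}\to gh.
\]
We call $(\ell_i,\ell'_i)$ a \emph{test sequence}. As $\epsilon(g)=1$, both $\ell_i$ and $\ell'_i$ converge in $\Z_p^\times$ to $\epsilon(h)^{-1}$.

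\begin{lemma}\label{test}
Let $\rho$ be a continuous representation of $G_S$ which is either semisimple over $\Qpbar$, or absolutely irreducible over a finite or local field of characteristic $p$. If $\tr\rho(\Frob_{\ell_i})-\tr\rho(\Frob_{\ell'_i})\to0$ for every test sequence, then $N\subset\ker\rho$.
\end{lemma}
\begin{proof}
For $g\in N$ we have $\tr((\rho(g)-1)\rho(h))=0$ for a dense set of $h$, hence for all $h$. In both cases the trace form is non-degenerate on the algebra spanned by the image of $\rho$.
\end{proof}

From now on we fix an arbitrary test sequence. For a number field $K$, a totally real field $F$ and $m\geq2$, put
\[
X_{K,n}(m)=\GL_n(K)\backslash\GL_n(\A_K)/U(m)U_\infty\R_{>0},
\]
where $U(m)$ is the principal congruence subgroup of level $s^m$ and $U_\infty$ is maximal compact, and let $Y_{F,n}(m)$ be the locally symmetric space of $\Sp_{2n}/F$ of principal level $s^m$. These are manifolds of finite homotopy type. For a rational prime $\ell\notin S$ put
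\[
T_\ell=\sum_vT_v,\qquad T^*_\ell=\sum_vT^*_v,\qquad t_\ell=\sum_vt_v,
\]
where the sums are over the places $v\mid\ell$ \emph{of degree one}. Thus $t_\ell$ acts on an eigenform $f$ over $F$ by the trace of $\Frob_\ell$ on $\Ind_{G_{F,S}}^{G_S}\rho_f$. We write
\[
D_i=T_{\ell_i}-T_{\ell'_i}\quad\text{for }\GL_n,\qquad D_i=t_{\ell_i}-t_{\ell'_i}\quad\text{for }\Sp_{2n}.
\]

\begin{defn}
A module with an action of the $D_i$ is \emph{null} if there is an integer $c$ such that each element is killed by $D_i^c$ for all sufficiently large $i$.
\end{defn}

The bound on $i$ may depend on the element, but $c$ may not. Subquotients, direct sums and direct limits of null modules with a common exponent $c$ are null. If $M$ is a union of finite stable submodules, and has a finite filtration with null graded pieces, then $M$ is null, and the exponents add. This last hypothesis holds for all the Betti cohomology groups below.

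For a tower $X$ as above, we set
\[
H^*(X(m))=\bigoplus_{j,k}H^j(X(m),\Z/p^k),\qquad \tH^*(X)=\varinjlim_mH^*(X(m)),
\]
and similarly with compact supports. To say that such a group is null therefore includes uniformity of the exponent in $k$.

\begin{lemma}\label{HS}
Suppose that $\tH^*(X)$ is null. Then the groups $H^j(X(m),W)$ are null with a common exponent, for all $j$ and $m$ and all finite continuous $\Z_p$-linear representations $W$ of the level subgroup $U_S(m)$ at $S$. The same holds with compact supports.
\end{lemma}
\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
H^a\bigl(U_S(m),\varinjlim_{m'}H^b(X(m'),W)\bigr)\Rightarrow H^{a+b}(X(m),W).
\]
As a module for the Hecke operators outside $S$, the direct limit is a finite sum of direct summands of $\tH^*(X)$. Continuous cochains take finitely many values, so each term is null with the same exponent as $\tH^*(X)$. The abutment is finite, and at most $1+\dim X(m)$ terms contribute to it in each degree.
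\end{proof}

\section{Removing the level at $p$}\label{igusa}
\subsection{}
In this section and the next, fix a prime $q\geq3$ not in $S$. We discard the finitely many $i$ for which $\ell_i$ or $\ell'_i$ is equal to $q$.

\begin{prop}\label{strip}
Let $f$ be an eigenform over $\Q$ of scalar weight, whose level may be divisible by any power of $p$. Then $N\subset\ker\rho_f$.
\end{prop}
\begin{proof}
Suppose that $f$ has genus $n$, weight $\kappa$ and level $p^mM$ with $p\nmid M$. Let $\cO$ be the ring of integers of $\Q_p(\zeta_{Mq})$. Let $\mathcal A/\cO$ be the moduli scheme of principally polarised abelian varieties of dimension $n$ with symplectic level $Mq$ structure. It carries an action of $\Delta=\Sp_{2n}(\Z/q)$, and we put
\[
E_i=D_i\sum_{\delta\in\Delta}\delta.
\]
On any space of classical cusp forms of level $Mq$ and weight with $k_n>n$, the sum over $\Delta$ lands in the forms of level $M$, which are spanned by eigenforms. By the definition of $N$, we have $E_i\to0$ on such a space.

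Choose a smooth projective toroidal compactification $\overline{\mathcal A}$, with boundary divisor $B$, and let $\xi$ be the map to the minimal compactification. An algebraic representation $W$ of $\GL_n$ over $\Z_p$ or $\F_p$ gives a canonically extended automorphic bundle $\omega^W$. We use the vanishing theorem
\[
R^j\xi_*\bigl(\omega^W(-B)\bigr)=0\qquad(j>0)\tag{$*$}
\]
of \cite[Theorem 3.9]{Lan}.

Let $Z_k$ be the ordinary locus of $\overline{\mathcal A}\otimes\cO/p^k$. The trivialisations of the formal group of the semi-abelian scheme form a pro-\'etale $\GL_n(\Z_p)$-torsor over $Z_k$, the Igusa tower. A finite continuous $(\Z/p^k)[\GL_n(\Z_p)]$-module $W$ thus gives a local system, and hence a coherent sheaf $\cF_W$ on $Z_k$. The functor $W\mapsto\cF_W$ is exact, and $\cF_W$ is the restriction of $\omega^W$ if $W$ is algebraic. For a continuous representation $W$ of $\GL_n(\Z_p)$ on a finitely generated $\Z_p$-module, put
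\[
\cS(W)=\varprojlim_kH^0(Z_k,\cF_{W/p^k}(-B))\subset\cM(W)=\varprojlim_kH^0(Z_k\setminus B,\cF_{W/p^k}).
\]
The Hecke operators away from $pMq$, which are given by quasi-isogenies prime to $p$, act on $\cM(W)$ functorially in $W$, and so does $\Delta$.

Every irreducible mod $p$ representation of $\GL_n(\Z_p)$ is algebraic, and the ordinary locus of the minimal compactification is affine. So $(*)$ and d\'evissage give $H^1(Z_k,\cF_W(-B))=0$ for all finite $W$. It follows that $\cS(W)\to\cS(W_0)$ is onto whenever $W_0$ is a finite quotient of $W$.

We claim that $E_i\phi\to0$ in $\cM(W)$ for all $W$ and all $\phi\in\cS(W)$.

Suppose first that $W$ is a free algebraic representation over $\Z_p$, and fix $k$. For large $b$, the $p^b$th power of the Hasse invariant lifts canonically modulo $p^k$, and multiplication by it commutes with $E_i$. Its product with $\phi\bmod p^k$ extends over $\overline{\mathcal A}\otimes\cO/p^k$ once $b$ is large enough. By $(*)$ and the ampleness of $\det\omega$ on the minimal compactification, after increasing $b$ this product lifts to a classical cusp form over $\cO$, all of whose weights have $k_n>n$. Hence $E_i\phi\equiv0\pmod{p^k}$ for large $i$.

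Next let $W$ be any $\GL_n(\Z_p)$-stable lattice in an algebraic representation over $\Q_p$. Choose an algebraic lattice $W'$ with $p^aW'\subset W\subset W'$. Then $W/p^{k+a}W'$ injects into $W'/p^{k+a}W'$ and surjects onto $W/p^kW$. As $\cM$ is left exact, the claim for $W'$ gives the claim for $W$. By Lemma \ref{mahler} and the surjectivity above, the claim now holds for all finite $W$, and hence for all $W$.

Translating $f$ by a diagonal element of $\Sp_{2n}(\Q_p)$, we may assume that its level at $p$ is the group of matrices congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $p^r$, for some $r$. The corresponding moduli space classifies isotropic embeddings $\mu_{p^r}^n\hookrightarrow A$, and is geometrically connected. Restriction to the Igusa tower therefore embeds the cusp forms of this level and of weight $\kappa$, Hecke equivariantly, into $\cS(W)[1/p]$ for $W=\Z_p[\GL_n(\Z/p^r)]\otimes\det^\kappa$. These forms are fixed by $\Delta$, so $E_i=|\Delta|D_i$ on them. By the claim, the eigenvalue of $D_i$ on $f$ tends to $0$, and we conclude by Lemma \ref{test}.
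\end{proof}

\section{Torsion classes}\label{torsion}
\subsection{}
Let $F$ be totally real. We consider the following hypothesis.

\medskip\noindent
(cusp) We have $N\subset G_{F,S}$, and $N\subset\ker\rho_f$ for every eigenform $f$ over $F$ of parallel scalar weight.
\medskip

By Proposition \ref{strip} it holds for $F=\Q$. Since $N$ is normal, (cusp) implies that $N$ acts trivially on $\Ind_{G_{F,S}}^{G_S}\rho_f$. So $D_i\to0$ on every space of cusp forms over $F$ of level $s^m$ and parallel scalar weight greater than $n$.

\begin{prop}\label{siegel}
If $F$ satisfies \emph{(cusp)}, then $\tH^*_c(Y_{F,n})$ is null for all $n$.
\end{prop}
\begin{proof}
Let $U^p$ be the prime-to-$p$ part of the level subgroup of level $s^m$, with $m$ large. It suffices to show that each element of
\[
H=\varinjlim_{U_p}H^j_c(Y_{U_pU^p},\Z/p^k)
\]
is killed by $D_i$ for large $i$. We cannot simply quote \cite[Theorem 4.3.1]{Sch}, because $U^p$ need not be small: it is maximal if $S=\{p\}$. Let $U^p(q)\subset U^p$ be the principal congruence subgroup at $q$, which is small in the sense of \emph{loc.\ cit.}, and put $\Delta=U^p/U^p(q)$. Let $\m$ be the maximal ideal of $\cO_{\C_p}$.

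We recall three facts from \cite[\S4]{Sch}, for the group $\Res_{F/\Q}\Sp_{2n}$ and the tame level $U^p(q)$.
\begin{enumerate}
\item (Theorem 4.1.1.) The minimal compactifications used there have a perfectoid limit over $\C_p$. It has a finite cover by open sets pulled back along the Hodge--Tate period map. Each intersection $\cV=\Spa(R,R^+)$ of these is affinoid perfectoid and comes from affinoids at finite level, whose rings have dense union in $R$. It is stable under the Hecke correspondences away from $p$, in particular under $\Delta$.
\item (Theorem 4.2.1 and the start of the proof of Theorem 4.3.1.) Let $I_\cV\subset R^+$ be the ideal of functions vanishing on the boundary. The compactly supported completed cohomology with coefficients in $\cO_{\C_p}/p^k$ is almost isomorphic, Hecke equivariantly, to the cohomology of the \v Cech complex formed from the $I_\cV/p^k$.
\item (The rest of that proof.) Suppose that a sequence in the full Hecke algebra of $U^p(q)$ over $\Z_p$ tends to $0$ on each space of cusp forms of tame level $U^p(q)$ and parallel scalar weight greater than $n$. Then it eventually kills each element of $\m I_\cV/p^k\m I_\cV$.
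\end{enumerate}

The proof of (2) applies the primitive comparison theorem, on the compactification at each finite level, to the extension by zero of $\Z/p^k$, and then passes to the limit. Beyond this it uses only the properties in (1), and the fact that the boundary is strongly Zariski closed in each $\cV$. We check that these survive division by $\Delta$. For small $U_p$ the group $\Delta$ acts freely on $Y_{U_pU^p(q)}$, and the quotient of the compactification is a projective compactification of $Y_{U_pU^p}$. The quotient $\cV/\Delta=\Spa(R^\Delta,R^{+\Delta})$ is affinoid perfectoid, because the invariants of a finite group acting on a perfectoid Tate ring are perfectoid (\cite[\S3.3]{KL}; see also \cite[\S5]{HJ}). Averaging over $\Delta$ shows that the invariants at finite level are dense in $R^\Delta$. Finally the boundary of $\cV/\Delta$ is Zariski closed, since it comes from finite level, and Zariski closed implies strongly Zariski closed by \cite[Theorem 7.4, Remark 7.5]{BS}. So (2) holds at tame level $U^p$, with $I_\cV^\Delta$ in place of $I_\cV$. In other words, $H\otimes_{\Z_p}\m$ is a Hecke equivariant subquotient of a finite sum of the modules $\m I_\cV^\Delta/p^k\m I_\cV^\Delta$.

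By (cusp), the sequence $E_i=D_i\sum_{\delta\in\Delta}\delta$ satisfies the hypothesis of (3). Let $x\in\m I_\cV^\Delta$, and apply (3) with $k$ replaced by $k+v_p(|\Delta|)$. For large $i$ we find
\[
|\Delta|D_ix=E_ix\in|\Delta|p^k\m I_\cV.
\]
As $I_\cV$ is torsion-free and $D_ix$ is invariant, $D_ix\in p^k\m I_\cV^\Delta$. Thus $H\otimes_{\Z_p}\m$ is null with exponent $1$. So is $H$, which embeds in it by $y\mapsto y\otimes p^{1/2}$.
\end{proof}

\subsection{}
We now pass to $\GL_n$ through the Borel--Serre boundary, as in \cite[\S5]{Sch}.

\begin{prop}\label{gln}
If $F$ satisfies \emph{(cusp)}, then $\tH^*(X_{F,n})$ and $\tH^*_c(X_{F,n})$ are null for all $n$.
\end{prop}
\begin{proof}
We omit $F$ from the notation. By Proposition \ref{siegel} and Lemma \ref{HS}, the groups $H^*_c(Y_n(m))$ are null, with an exponent independent of $m$. The $t_v$ are self-adjoint for Poincar\'e duality, so the same holds for $H^*(Y_n(m))$. It therefore holds for the cohomology of the Borel--Serre boundary of $Y_n(m)$, say with exponent $c$.

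By \cite[\S5.2]{Sch}, if a Hecke operator kills this boundary cohomology, then its unnormalised Satake transform for the Siegel parabolic kills the interior cohomology
\[
H^*_!(X_n(m))=\operatorname{im}\bigl(H^*_c(X_n(m))\to H^*(X_n(m))\bigr)
\]
with the same coefficients. The transform of $t_\ell$ is $n_\ell+\ell^aT_\ell+\ell^bT_\ell^*$, where $a,b$ are integers depending only on $n$, and $n_\ell$ is the number of places of degree one above $\ell$.

Fix $m$ and $k$. For large $i$ we have $n_{\ell_i}=n_{\ell'_i}$, because $N\subset G_{F,S}$ is normal in $G_S$. We also have $\ell_i\equiv\ell'_i\equiv\epsilon(h)^{-1}$ modulo $p^{m+k}$. So for large $i$, on interior cohomology with coefficients in $\Z/p^k$,
\[
(\ell_i^aD_i+\ell_i^bD_i^*)^c=0,\qquad\text{where }D_i^*=T^*_{\ell_i}-T^*_{\ell'_i}.
\]
The map $N_{F/\Q}\circ\det$ induces a locally constant function $X_n(m)\to(\Z/p^m)^\times/\{\pm1\}$, and hence a grading of the cohomology by this group. The operators $D_i$ and $D_i^*$ are homogeneous of degrees $e$ and $e^{-1}$, where $e$ is the class of $\epsilon(h)$ or of its inverse. As $\epsilon(h)$ has infinite order, $e$ has order greater than $2c$ once $m$ is large. The part of degree $e^c$ of the displayed relation is then $\ell_i^{ac}D_i^c=0$. Hence $\varinjlim_mH^*_!(X_n(m))$ is null.

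We finish by induction on $n$. By the long exact sequence, it suffices to show that the completed cohomology of the Borel--Serre boundary of $X_n$ is null; this boundary is empty if $n=1$. It has finitely many strata, indexed by the proper standard parabolic subgroups. The cohomology of the unipotent radical vanishes in positive degrees in the limit over $m$. Consequently the compactly supported completed cohomology of the stratum with Levi subgroup $\prod_j\GL_{n_j}$ is smoothly induced, at the places in $S$, from $\tH_c^*(\prod_jX_{n_j})$. On it $T_\ell$ acts as $\sum_j\ell^{a_j}T_\ell^{(j)}$ for certain integers $a_j$, where $T^{(j)}_\ell$ acts on the $j$th factor (see the proof of \cite[Theorem 5.4.1]{Sch}).

By induction, Lemma \ref{HS}, and the Leray spectral sequence for the $j$th projection, the groups $H^*_c(\prod_jX_{n_j}(m))$ are null for the operators $D_i^{(j)}$, uniformly in $m$. These operators commute, and $D_i\equiv\sum_j\ell_i^{a_j}D_i^{(j)}$ modulo $p^k$ for large $i$. So the groups are null for the $D_i$, as required.
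\end{proof}

\subsection{}
Taking $F=\Q$ gives our first unconditional results.

\begin{corollary}\label{overQ}
The group $N$ acts trivially on the following representations.
\begin{enumerate}
\item Any irreducible $\rhobar:G_S\to\GL_n(\Fpbar)$ for which the $\tr\rhobar(\Frob_\ell)$ are the eigenvalues of the $T_\ell$ on a non-zero class in some $H^j(X_{\Q,n}(m),\Fpbar)$.
\item The representation $\rho_\pi$, for any regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_\Q)$ unramified outside $S$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Proposition \ref{gln} and Lemmas \ref{HS} and \ref{test}. In (2) we are free to twist by a Dirichlet character of $p$-power conductor. We may thus assume that $\pi$ contributes to $H^j(X_{\Q,n}(m),W)\otimes\Qpbar$, where $W$ is a lattice in an algebraic representation. Now $H^j(X_{\Q,n}(m),W)/p^k$ embeds in $H^j(X_{\Q,n}(m),W/p^k)$, which is null with an exponent $c$ independent of $k$. So $D_i^c\to0$ on $H^j(X_{\Q,n}(m),W)$, and Lemma \ref{test} applies.
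\end{proof}

\begin{prop}\label{solvable}
Every totally real solvable Galois extension $F/\Q$ unramified outside $S$ satisfies \emph{(cusp)}.
\end{prop}
\begin{proof}
The field $E=F(\zeta_{2p})$ is CM, and Galois and solvable over $\Q$. Let $\pi$ be a regular algebraic cuspidal representation of $\GL_n(\A_E)$ unramified outside $S$. Choose integers $a_\tau=-a_{\bar\tau}$, for $\tau:E\hookrightarrow\C$, which are divisible by the number of roots of unity in $E$ and are far apart from each other. There is an everywhere unramified algebraic Hecke character $\psi$ of this infinity type. The entries of the infinitesimal characters of $\pi\otimes\psi$, taken over all $\tau$, are then pairwise distinct.

Apply automorphic induction (\cite[Chapter 3]{AC}, \cite{Hen}) to $\pi\otimes\psi$ along a chain of cyclic extensions of prime degree from $E$ down to $\Q$. At no stage is the representation Galois invariant, in view of its infinitesimal character, so it remains cuspidal. After twisting by a power of the norm we obtain a regular algebraic cuspidal $\Pi$ over $\Q$, unramified outside $S$, with
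\[
\rho_\Pi=\Ind_{G_{E,S}}^{G_S}(\rho_\pi\otimes\rho_\psi).
\]
By Corollary \ref{overQ}(2), $N$ lies in $G_{E,S}$ and acts trivially on $\rho_\pi\otimes\rho_\psi$. The same argument with $\pi$ the trivial character shows that $N$ acts trivially on $\rho_\psi$, and hence it acts trivially on $\rho_\pi$.

If $f$ is an eigenform over $F$, then Proposition \ref{arthur} and quadratic base change show that $\rho_f|_{G_{E,S}}$ is a direct sum of such representations $\rho_\pi$.
\end{proof}

\section{Radical extensions}\label{smith}
\subsection{}
In this section all cohomology has coefficients in $\F_p$. Say that a number field $K\subset\Q_S$ is \emph{accessible} if $\varinjlim_mH^*(X_{K,n}(m),\F_p)$ is null for every $n$ and every test sequence. By Propositions \ref{gln} and \ref{solvable}, totally real solvable Galois fields are accessible. The next argument is the method of \cite{TV}, applied to an inner automorphism of a general linear group. As we need only one Hecke operator, we give it in full.

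\begin{prop}\label{radical}
Let $K\subset K'=K(\theta)\subset\Q_S$, where $\theta^p\in K^\times$. If $K$ is accessible, then so is $K'$.
\end{prop}
\begin{proof}
We may assume that $K'\neq K$. Let $V=K'^n$ and $\Lambda=\cO_{K'}^n$, and put $\mathsf G=\GL_K(V)$ and $\mathsf H=\GL_{K'}(V)$, regarded as groups over $K$. Conjugation by $\theta$ is an automorphism $\sigma$ of $\mathsf G$ of order $p$, with fixed group $\mathsf H$.

We first choose $\sigma$-stable level subgroups. Let $v$ be a finite place of $K$ outside $S$. The places $w\mid v$ of $K'$ are unramified, and $\theta$ has the same valuation at all of them. So $\theta=\varpi_v^a\theta_v$, with $\theta_v$ a unit of $\cO_{K'}\otimes\cO_{K_v}$. Thus $U_v=\GL(\Lambda_v)$ is $\sigma$-stable. Moreover $\theta_v$ is a root of $X^p-\theta_v^p$, which is separable modulo $v$. So $\cO_{K_v}[\theta_v]$ is \'etale over $\cO_{K_v}$, and hence
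\[
\cO_{K_v}[\theta_v]=\cO_{K'}\otimes_{\cO_K}\cO_{K_v}.\tag{$**$}
\]
Similarly, at each infinite place of $K$ the element $\theta$ is a similitude of the standard metric on $V$, so the stabiliser $U_\infty$ of that metric is $\sigma$-stable. At the places in $S$ we take the intersection of the $\sigma$-conjugates of the principal congruence subgroup of level $s^m$ of $\Lambda$.

Let $U$ be the resulting level subgroup. Let $\mathcal D=\mathsf G(K\otimes\R)/U_\infty\R_{>0}$, and put
\[
\widetilde X=\mathcal D\times\mathsf G(\A_K^f)/U,\qquad X=\mathsf G(K)\backslash\widetilde X,\qquad Z=X_{K',n}(m).
\]
As $m$ varies, the spaces $X$ are cofinal in the tower for $\GL_{n[K':K]}/K$, up to a right translation. So $\varinjlim H^*(X)$ is null.

We claim that $Z$ is an open and closed subset of $X^\sigma$. The group $\mathsf G(K)$ acts freely and properly discontinuously on $\widetilde X$. So the fixed sets of the maps $\gamma\sigma$, for $\gamma\in\mathsf G(K)$, form a locally finite family of disjoint closed sets, and $\mathsf H(K)\backslash\widetilde X^\sigma$ is open and closed in $X^\sigma$. By the Cartan decomposition, $\mathcal D^\sigma$ is the symmetric space of $\mathsf H$. Also $\mathsf H(\A_K^f)/(U\cap\mathsf H(\A_K^f))$ is an $\mathsf H(K)$-stable subset of the discrete set $(\mathsf G(\A^f_K)/U)^\sigma$. This proves the claim.

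Write $H^*_\sigma$ for equivariant cohomology for the group $\langle\sigma\rangle$, and fix $r>\dim X$. The action on $X\setminus X^\sigma$ is free, so $H^{r+1}_\sigma(X,X^\sigma)=0$. Hence restriction
\[
H^r_\sigma(X)\longrightarrow H^r_\sigma(Z)=\bigoplus_jH^j(Z)
\]
is surjective.

We now check that this map commutes with $T_\ell$. For $v$ outside $S$ we have $T_v=\alpha_*\beta^*$, where $\alpha,\beta:X_v\to X$ are the two projections from the space of pairs $(x,x')\in\widetilde X^2$, modulo $\mathsf G(K)$, which agree away from $v$ and for which $x'_v\Lambda_v$ has colength one in $x_v\Lambda_v$. These are $\sigma$-equivariant finite coverings, so $T_v$ acts on $H^r_\sigma(X)$. Over a point of $Z$, the automorphism $\sigma$ acts on the fibre of $\alpha$ by multiplying the sublattice by $\theta_v$. By $(**)$, its fixed points are the sublattices stable under $\cO_{K'}$. Therefore
\[
\alpha^{-1}(Z)=Z'\sqcup\coprod_wZ_w,
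\]
where $w\mid v$ runs over the places with the same residue field as $v$, the space $Z_w$ is the correspondence defining $T_w$, and $\sigma$ acts freely on $Z'$. As $H^r_\sigma(Z')=H^r(Z'/\langle\sigma\rangle)=0$, restriction carries $T_v$ to $\sum_wT_w$. Summing over the $v\mid\ell$ of degree one, we see that it carries $T_\ell$ to $T_\ell$.

Finally, the spectral sequence $H^a(\langle\sigma\rangle,H^b(X))\Rightarrow H^{a+b}_\sigma(X)$ gives $\varinjlim H^r_\sigma(X)$ a Hecke stable filtration with at most $1+\dim X$ steps, whose graded pieces are subquotients of $\varinjlim H^*(X)$. So $\varinjlim H^r_\sigma(X)$ is null, and so is its quotient $\varinjlim H^*(Z)$.
\end{proof}

\subsection{}
We use accessibility only through the case $n=1$, where the Hecke operators are described by class field theory.

\begin{prop}\label{gl1}
Let $K$ be accessible, totally complex and Galois over $\Q$. Then $N$ fixes $K$, and fixes every abelian extension of $K$ in $\Q_S$ of degree prime to $p$.
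\end{prop}
\begin{proof}
Let $A$ be the abelianisation of $G_{K,S}$. By class field theory $\varinjlim H^0(X_{K,1}(m))=C(A,\F_p)$. This is a faithful $\F_p[[A]]$-module, on which $T_\ell$ acts as $\tau(\Frob_\ell)$. Here $\tau:G_S\to\F_p[[A]]$ is the trace of the representation induced from the tautological character of $G_{K,S}$. Since the module is null and $\tau$ is continuous, $\tau(h)-\tau(gh)$ is nilpotent. Hence for every continuous character $\chi:A\to\F[[u]]^\times$, with $\F/\F_p$ finite, the representation $\rho_\chi=\Ind_{G_{K,S}}^{G_S}\chi$ satisfies $\tr\rho_\chi(h)=\tr\rho_\chi(gh)$. If the $\Gal(K/\Q)$-conjugates of $\chi$ are distinct, then $\rho_\chi$ is absolutely irreducible, and Lemma \ref{test} shows that $N\subset G_{K,S}$ and $\chi|_N=1$.

It remains to find such characters. Let $A_0\cong\Z_p^r$ be the maximal torsion-free pro-$p$ quotient of $A$, and let $c\in\Gal(K/\Q)$ be a complex conjugation. Then $A_0\otimes\Q_p$ is the cokernel of a map $\cO_K^\times\otimes\Q_p\to K\otimes\Q_p$. The target is the regular representation, and the source embeds in $\Ind_{\langle c\rangle}1$. So the cokernel contains $\Ind_{\langle c\rangle}\mathrm{sgn}$, and $\Gal(K/\Q)$ acts faithfully on $A_0$.

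The group $1+u\F_p[[u]]$ is a product of infinitely many copies of $\Z_p$, so there is a continuous injection $\chi_0:A_0\to1+u\F_p[[u]]$. Its conjugates are distinct, and so are those of $\chi_0\psi$ for any character $\psi:A\to\F^\times$. Thus $N$ fixes $K$ and is killed by both $\chi_0$ and $\chi_0\psi$, hence by $\psi$.
\end{proof}

\section{Lifts of level one}\label{end}
\subsection{}
We can now prove the main result. We repeat all of its hypotheses.

\begin{thm}\label{main}
Let $p$ be a prime, let $S$ be a finite set of primes containing $p$, and let $L/\Q$ be a finite solvable Galois extension unramified outside $S$ and $\infty$. Let $C\subset\Gal(L/\Q)$ be the subgroup generated by the products of two complex conjugations. Suppose that $C$ has an abelian normal subgroup of $p$-power index.

Then there are Siegel cuspidal eigenforms $f_1,\dots,f_r$ over $\Q$, whose levels are divisible only by primes in $S\setminus\{p\}$, such that $L$ is contained in the field cut out by $\rho_{f_1}\oplus\dots\oplus\rho_{f_r}$. If $S=\{p\}$, the $f_j$ have level one.
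\end{thm}
\begin{proof}
The prime-to-$p$ part $C_0$ of the given abelian subgroup is a normal Hall subgroup of $C$. It is therefore characteristic in $C$, and normal in $\Gal(L/\Q)$. All complex conjugations agree on $L^C$, so $E=L^C(\zeta_{2p})$ is a CM field, Galois and solvable over $\Q$. Its maximal totally real subfield $F$ is accessible, by Propositions \ref{gln} and \ref{solvable}.

We have $E=F(\theta)$ with $\theta^p\in F$, where $\theta=\zeta_p$ if $p$ is odd and $\theta=\zeta_4$ if $p=2$. The field $K=L^{C_0}(\zeta_{2p})$ is a Galois $p$-extension of $E$, so by Kummer theory it is obtained from $E$ by successively adjoining $p$th roots. Repeated use of Proposition \ref{radical} shows that $K$ is accessible.

Now $K$ is totally complex and Galois over $\Q$, and $LK/K$ is abelian of degree prime to $p$. By Proposition \ref{gl1}, $N$ lies in the open subgroup $G_{L,S}$. By compactness, so does the intersection of finitely many of the kernels which define $N$.
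\end{proof}

A product of two complex conjugations is a commutator, so $C$ is abelian if $\Gal(L/\Q)$ is metabelian. If $\Gal(L/\Q)$ has odd order, then it is solvable by the Feit--Thompson theorem, and $C$ is trivial. If $L$ is a $p$-extension of a solvable CM field, then $C$ is a $p$-group. This gives the cases listed in the introduction, and in particular the following.

\begin{corollary}
For every prime $p$, the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$ and $\infty$ is contained in the field cut out by the $p$-adic Galois representations of the Siegel cuspidal eigenforms of level one.
\end{corollary}

Finally we return to the lifting problem.

\begin{corollary}\label{loose}
Let $M$ be a finite $\Z_p[G_S]$-module. Suppose that the field cut out by $M$ lies in a compositum of fields as in Theorem \ref{main} and of fields cut out by representations as in Corollary \ref{overQ}. Then $M$ is a quotient of a $G_S$-stable lattice in a semisimple $p$-adic representation of $G_S$ which is crystalline at $p$. Over $\Qpbar$, this representation is a direct summand of a sum of tensor products of Galois conjugates of representations $\rho_f$, with $f$ of level prime to $p$.
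\end{corollary}
\begin{proof}
The group $N$ acts trivially on $M$. By compactness, the action on $M$ factors through the image $H$ of a finite sum $\rho$ of representations $\rho_f$ of level prime to $p$. Realise $\rho$ over a finite extension of $\Q_p$, and restrict scalars, so that $H\subset\GL_d(\Z_p)$. By Lemma \ref{mahler}, $M$ is a quotient of a stable lattice in a direct summand of a sum of tensor powers of $\rho$. Now $\rho$ is semisimple, and it is crystalline at $p$ by Proposition \ref{arthur}. Both properties are preserved by tensor products and by passage to direct summands.
\end{proof}

\begin{rem}
The conjecture recalled in \cite[\S4.3]{Gee} predicts that every odd irreducible mod $p$ representation of $G_\Q$ is attached to a Hecke eigenclass. If the eigenclass can be taken to have level supported at the ramified primes and $p$, as is expected, then Corollary \ref{loose} gives every such representation a crystalline loose lift with no new ramification.
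\end{rem}

\end{document}
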